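\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,fullpage}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Solutions of finite order of the Pentagon Equation and the Burnside problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16T25; Secondary: 20E22, 20F50, 20M20}
\keywords{pentagon equation, set-theoretic solution, exact factorization, Burnside problem}

\begin{document}

\begin{abstract}
We classify the set-theoretic solutions $s\colon S^2\to S^2$ of the Pentagon Equation that have finite order, on sets of arbitrary cardinality. Such a solution is the product of the identity solution on a set $X$ and the solution associated to an exact factorization $\Gamma=GA$ of a group of finite exponent. The cardinality of $X$ and the triple $(\Gamma,G,A)$ are complete invariants, and the order of $s$ is the exponent of $\Gamma$. This contains the known classifications of involutive solutions and of finite bijective solutions. As an application, we solve the Burnside problem and the restricted Burnside problem for solutions with $s^n=\id$. Both have a positive answer precisely when $n\leq3$.
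\end{abstract}

\maketitle

\section*{Introduction}

The Pentagon Equation $W_{23}W_{13}W_{12}=W_{12}W_{23}$, for an operator $W$ on the tensor square of a vector space, encodes a product, a coproduct and their compatibility in a single identity. Its unitary solutions are the multiplicative unitaries of Baaj and Skandalis \cite{BaSk93}, on which the duality theory of locally compact quantum groups is built. Its invertible solutions in finite dimension are described by Hopf algebras and Hopf modules, by the work of Davydov \cite{Da01} and Militaru \cite{Mi04}. It is also a source of solutions of the Tetrahedron Equation \cite{KaSe98}.

If $W$ permutes the tensor square of a basis $S$, then it is given by a bijection $s\colon S\times S\to S\times S$, called a bijective set-theoretic solution. The basic examples come from groups $\Gamma=GA$ that are the product of two subgroups with trivial intersection \cite{BaSk93}. Baaj and Skandalis \cite{BaSk98} proved a converse for transformations of measure spaces, under the assumption that two further maps built from $s$ are invertible. Some assumption is needed, as Kashaev and Sergeev \cite{KaSe98} gave a bijective solution on an open interval that does not come from such a group. One is thus led to ask which bijective solutions do. We refer to \cite{Ma25} for a survey of the subject.

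Two large classes have been described completely. Colazzo, Jespers and Kubat \cite{CJK20} classified the solutions with $s^2=\id$ on arbitrary sets, in terms of two elementary abelian $2$-groups. Colazzo, Okni\'nski, Van Antwerpen and Verwimp \cite{COVV24} classified all bijective solutions on finite sets, in terms of matched pairs of finite groups. Colazzo and Janssens \cite{CoJa26} have since related set-theoretic solutions to the Hopf algebras with a positive basis of Lu, Yan and Zhu \cite{LYZ01}. In both classes the map $s$ has finite order. For a general solution of finite order, it is shown in \cite{CJK20} that the semigroup defined by the first component of $s$ is simple. To our knowledge, the classification has remained open for infinite sets and every order $n\geq3$. The difficulty is that an infinite simple semigroup need not contain an idempotent, while the extra identities that come from $s=s^{-1}$ are no longer available.

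In this paper we classify all solutions of finite order. The main step is to show that the invertibility assumptions of \cite{BaSk98} hold automatically. For this we construct an analogue of the antipode on a semigroup of binary relations. The proof uses neither of the two earlier classifications, and so it gives a short proof of both.

We then consider the Burnside problem for solutions: is a finitely generated solution with $s^n=\id$ finite? For groups of exponent $n$ the answer is positive when $n\in\{2,3,4,6\}$ (see \cite[Chapter 18]{Ha59}), and the restricted Burnside problem has a positive answer for every $n$ by the work of Zelmanov \cite{Ze90,Ze91}. Although solutions of order $n$ turn out to be described by groups of exponent $n$, they behave quite differently.

\begin{mthm}
Let $(S,s)$ be a set-theoretic solution of the Pentagon Equation of finite order $n$. Then there are a non-empty set $X$ and a group $\Gamma$ of exponent $n$, with an exact factorization $\Gamma=GA$, such that $(S,s)$ is isomorphic to the product of $(X,\id)$ and the solution on $\Gamma$ given by
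\[s_\Gamma(x,y)=\bigl(x(x_A^{-1}y)_G,\;x_A^{-1}y\bigr),\]
where $x=x_Gx_A$ with $x_G\in G$ and $x_A\in A$. All such data give a solution of order $n$. The solution determines the cardinality of $X$ and, up to isomorphism, the triple $(\Gamma,G,A)$.

If $n\leq3$, then every finitely generated solution with $s^n=\id$ is finite. If $n\geq4$, then the one-generated solutions with $s^n=\id$ include an infinite one, as well as finite ones of arbitrarily large cardinality.
\end{mthm}

\section{Definitions and examples}

Let $S$ be a non-empty set and $s\colon S\times S\to S\times S$ a map. We write $s_{ij}$ for the map on $S^3$ that applies $s$ to the coordinates $i$ and $j$. We call $(S,s)$ a \emph{solution of the Pentagon Equation}, or just a \emph{solution}, if $s_{23}s_{13}s_{12}=s_{12}s_{23}$. In the notation $s(x,y)=(x\cdot y,\theta_x(y))$ of \cite{CJK20}, this amounts to
\begin{align}
(x\cdot y)\cdot z&=x\cdot(y\cdot z),\label{eq:p1}\\
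\theta_x(y)\cdot\theta_{x\cdot y}(z)&=\theta_x(y\cdot z),\label{eq:p2}\\
\theta_{\theta_x(y)}\theta_{x\cdot y}&=\theta_y\label{eq:p3}
\end{align}
for all $x,y,z\in S$. The dot is reserved for the semigroup operation of a solution. Products in groups, and group actions, are written without it.

The solution has \emph{finite order} if $s^n=\id$ for some $n\geq1$, and the least such $n$ is its \emph{order}. In this case $s$ is bijective. A \emph{morphism} from $(S,s)$ to $(S',s')$ is a map $f\colon S\to S'$ with $(f\times f)s=s'(f\times f)$. Products of solutions are defined coordinatewise.

\begin{dfn}
A \emph{subsolution} of $(S,s)$ is a non-empty subset $Y\subseteq S$ with $s(Y\times Y)\subseteq Y\times Y$. The subsolution \emph{generated} by a non-empty subset is the smallest one containing it. The solution is \emph{$d$-generated} if $S$ is generated by at most $d$ elements.
\end{dfn}

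If $s$ has finite order, then $s^{-1}$ is a positive power of $s$. So $s^{-1}(Y\times Y)\subseteq Y\times Y$ for every subsolution $Y$.

An \emph{exact factorization} of a group $\Gamma$ is a pair of subgroups $G,A$ with $\Gamma=GA$ and $G\cap A=1$. Each $x\in\Gamma$ is then uniquely of the form $x=x_Gx_A$ with $x_G\in G$ and $x_A\in A$. An isomorphism of triples $(\Gamma,G,A)\to(\Gamma_1,G_1,A_1)$ is a group isomorphism that maps $G$ onto $G_1$ and $A$ onto $A_1$.

\begin{exa}[{see \cite{BaSk93}}]\label{exa:fact}
Given an exact factorization $\Gamma=GA$, define $s_\Gamma\colon\Gamma\times\Gamma\to\Gamma\times\Gamma$ by
\[s_\Gamma(x,y)=(u,v),\qquad\text{where }v=x_A^{-1}y\text{ and }u=xv_G.\]
Then $x_Gy=xv=uv_A$. Comparing the components of this element gives
\begin{equation}\label{eq:comp}
u_G=x_Gy_G\qquad\text{and}\qquad y_A=u_Av_A.
\end{equation}
\end{exa}

The next lemma is known for finite groups, where its last assertion computes the exponent of a bicrossed product Hopf algebra (see \cite{EG99,LMS06}). We give a direct proof that is valid for all groups.

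\begin{lem}\label{lem:order}
The pair $(\Gamma,s_\Gamma)$ is a bijective solution. As a permutation of $\Gamma\times\Gamma$, the map $s_\Gamma$ is conjugate to $(t,z)\mapsto(t,tz)$. In particular, $s_\Gamma^n=\id$ if and only if $t^n=1$ for all $t\in\Gamma$.
\begin{proof}
Here $\theta_x$ is left multiplication by $x_A^{-1}$ and $x\cdot y=x\,\theta_x(y)_G$. The second equality of \eqref{eq:comp} gives \eqref{eq:p3}. It follows that
\[\theta_x(y)\cdot\theta_{x\cdot y}(z)=\theta_x(y)\,\theta_y(z)_G=x_A^{-1}y\,\theta_y(z)_G=\theta_x(y\cdot z),\]
which is \eqref{eq:p2}. By \eqref{eq:p2} and the first equality of \eqref{eq:comp},
\[(x\cdot y)\cdot z=x\,\theta_x(y)_G\,\theta_{x\cdot y}(z)_G=x\,\theta_x(y\cdot z)_G=x\cdot(y\cdot z).\]
So $s_\Gamma$ is a solution.

Define $F(x,y)=(t,z)$ by $z=x_Gy$ and $t=z_Gx^{-1}$. This map is bijective, with inverse given by $x=t^{-1}z_G$ and $y=x_G^{-1}z$. Let $(u,v)=s_\Gamma(x,y)$ and $(t',z')=F(u,v)$. Since $u_G=z_G$ and $v=x^{-1}z$, we find
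\[z'=u_Gv=tz\qquad\text{and}\qquad t'=u_Gv_Gu^{-1}=z_Gx^{-1}=t.\]
Thus $Fs_\Gamma F^{-1}(t,z)=(t,tz)$.
\end{proof}
\end{lem}

The following example shows that the main theorem fails for bijective solutions of infinite order.

\begin{exa}[{see \cite{KaSe98}}]
On the open interval $(0,1)$, the map
\[s(x,y)=\Bigl(xy,\frac{y-xy}{1-xy}\Bigr)\]
is a bijective solution. It has no fixed point, whereas $s_\Gamma(1,1)=(1,1)$. So it is not of the form $(X,\id)\times(\Gamma,s_\Gamma)$.
\end{exa}

\section{Solutions of finite order are non-degenerate}

In this section we prove that, for a solution of finite order, all maps $\theta_x$ and all right multiplications of $(S,\cdot)$ are bijective. We work with the set-theoretic counterparts of the two coefficient algebras of a linear solution \cite{BaSk93,Da01,Mi04}, with sums replaced by arbitrary unions. The last step is the Boolean form of a fact that also underlies \cite{LYZ01}: a non-negative matrix with a non-negative inverse is monomial.

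A relation on a set $\Omega$ is a subset of $\Omega\times\Omega$. Relations are composed from left to right, so $(p,r)\in BC$ if $(p,q)\in B$ and $(q,r)\in C$ for some $q$. Composition distributes over arbitrary unions. We write $\Delta_\Omega$ for the identity relation and $C^{*}=\{(q,p):(p,q)\in C\}$ for the converse of $C$.

Let $(S,s)$ be a bijective solution. For $k\geq1$ define relations on $S$ by
\[R_k(y,v)=\{(x,u):s^k(x,y)=(u,v)\},\qquad L_k(x,u)=\{(y,v):s^k(x,y)=(u,v)\}.\]
Put $R=R_1$ and $L=L_1$. For $C\subseteq S\times S$ let $R[C]=\bigcup_{(y,v)\in C}R(y,v)$, and define $L[C]$ in the same way. Let
\[\mathcal R=\{R[C]:C\subseteq S\times S\}\qquad\text{and}\qquad\mathcal L=\{L[C]:C\subseteq S\times S\}.\]
Both families contain the empty relation and are closed under arbitrary unions. By definition,
\begin{equation}\label{eq:dual}
(x,u)\in R[C]\iff C\cap L(x,u)\neq\varnothing.
\end{equation}

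\begin{lem}\label{lem:prod}
Let $(S,s)$ be a bijective solution.
\begin{enumerate}
\item The relation $R(y,v)R(z,w)$ equals $R(y\cdot z,v\cdot w)$ if $\theta_y(z)=\theta_v(w)$, and it is empty otherwise.
\item Let $(x,x')=s(p,q)$ and $(u,u')=s(p',q')$. The relation $L(x,u)L(x',u')$ equals $L(q,q')$ if $p=p'$, and it is empty otherwise.
\item The families $\mathcal R$ and $\mathcal L$ are semigroups. Moreover, $R_k(y,v)\in\mathcal R$ and $L_k(x,u)\in\mathcal L$ for all $k\geq1$.
\end{enumerate}
\begin{proof}
(1) The product consists of the pairs $(x,x\cdot y\cdot z)$ such that $(\theta_x(y),\theta_{x\cdot y}(z))=(v,w)$. Apply the bijection $s$ to both sides of this condition. By \eqref{eq:p2} and \eqref{eq:p3}, it becomes
\[(\theta_x(y\cdot z),\theta_y(z))=(v\cdot w,\theta_v(w)).\]
This proves (1).

(2) The product consists of the pairs $(z,\theta_{x'}\theta_x(z))$ such that $(x\cdot z,\,x'\cdot\theta_x(z))=(u,u')$. We have $x=p\cdot q$ and $x'=\theta_p(q)$, so $\theta_{x'}\theta_x=\theta_q$ by \eqref{eq:p3}. By \eqref{eq:p1} and \eqref{eq:p2}, the condition reads $s(p,q\cdot z)=s(p',q')$. It holds if and only if $p=p'$ and $q\cdot z=q'$.

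(3) The first assertion follows from (1), (2) and distributivity. The second follows by induction from
\begin{equation}\label{eq:powers}
R_{k+l}(y,z)=\bigcup_{v\in S}R_k(y,v)R_l(v,z)
\end{equation}
and the analogous formula for $L_{k+l}$.
\end{proof}
\end{lem}

The condition in Lemma~\ref{lem:prod}(1) does not change when $(y,z)$ and $(v,w)$ are interchanged. If $s$ has finite order, this symmetry descends to $\mathcal R$. The resulting map plays the role of the antipode composed with the adjoint.

\begin{pro}\label{pro:phi}
Let $(S,s)$ be a solution of finite order. Then $\varphi(R[C])=R[C^{*}]$ is a well-defined automorphism of the semigroup $\mathcal R$, and it preserves arbitrary unions. Moreover, $\Delta_S\in\mathcal R$ and $\varphi(\Delta_S)=\Delta_S$.
\begin{proof}
Choose $n\geq2$ with $s^n=\id$, and fix $x,u\in S$. Since $s^{-1}=s^{n-1}$, we have $L(x,u)^{*}=L_{n-1}(u,x)$. By Lemma~\ref{lem:prod}(3), there is a set $D\subseteq S\times S$ with $L(x,u)^{*}=L[D]$. Using \eqref{eq:dual} twice, we obtain for every $C$
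\[(x,u)\in R[C^{*}]\iff C\cap L(x,u)^{*}\neq\varnothing\iff C\cap L[D]\neq\varnothing\iff D\cap R[C]\neq\varnothing.\]
As $D$ does not depend on $C$, the relation $R[C^{*}]$ is determined by $R[C]$. So $\varphi$ is well defined. It clearly preserves unions and satisfies $\varphi^2=\id$.

By Lemma~\ref{lem:prod}(1), we have $R[C_1]R[C_2]=R[C_3]$, where
\[C_3=\{(y\cdot z,v\cdot w):(y,v)\in C_1,\ (z,w)\in C_2,\ \theta_y(z)=\theta_v(w)\}.\]
Replacing $C_1,C_2$ by $C_1^{*},C_2^{*}$ replaces $C_3$ by $C_3^{*}$. Hence $\varphi$ is multiplicative. Finally, $\Delta_S=R_n(y,y)$ for any $y\in S$. So $\Delta_S$ belongs to $\mathcal R$ and is its identity element, which every automorphism fixes.
\end{proof}
\end{pro}

\begin{thm}\label{thm:nondeg}
Let $(S,s)$ be a solution of finite order. Then the maps
\begin{equation}\label{eq:nondeg}
(x,y)\mapsto(x,\theta_x(y))\qquad\text{and}\qquad(x,y)\mapsto(x\cdot y,y)
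\end{equation}
are permutations of $S\times S$.
\begin{proof}
Choose $n\geq2$ with $s^n=\id$. By \eqref{eq:powers}, both
\[\bigcup_{v\in S}R(y,v)R_{n-1}(v,z)\qquad\text{and}\qquad\bigcup_{v\in S}R_{n-1}(y,v)R(v,z)\]
are equal to $\Delta_S$ if $y=z$, and are empty otherwise. Put $Q(y,v)=\varphi(R_{n-1}(y,v))$. Applying $\varphi$ and using Proposition~\ref{pro:phi}, we see that the same is true of
\begin{equation}\label{eq:inverse}
\bigcup_{v\in S}R(v,y)Q(v,z)\qquad\text{and}\qquad\bigcup_{v\in S}Q(y,v)R(z,v).
\end{equation}
Define two relations on $\Omega=S\times S$ by
\[T=\{((x,y),(u,v)):(x,u)\in R(v,y)\},\qquad T'=\{((x,y),(u,v)):(x,u)\in Q(y,v)\}.\]
The statement about \eqref{eq:inverse} says that $TT'=T'T=\Delta_\Omega$.

We claim that $T$ is the graph of a permutation. The two equalities show that every element of $\Omega$ occurs as a first entry and as a second entry of a pair in $T$. Let $(p,q)\in T$. Since $(q,q)\in T'T$, there is $r$ with $(q,r)\in T'$. Then $(p,r)\in TT'$, so $r=p$. Thus $T^{*}\subseteq T'$. It follows that $TT^{*}$ and $T^{*}T$ are contained in $\Delta_\Omega$, which proves the claim.

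The elements of $T$ are the pairs $((x,\theta_x(v)),(x\cdot v,v))$, and distinct $(x,v)\in S\times S$ give distinct elements. Both projections $T\to\Omega$ are bijective by the claim, and the result follows.
\end{proof}
\end{thm}

\section{A description of all solutions of finite order}

We now recover the group $\Gamma$ and split off the set $X$. The next proposition is the discrete counterpart of the theorem of Baaj and Skandalis \cite{BaSk98}. We include an algebraic proof, since our sets have arbitrary cardinality. The map $\pi$ in the proof refines the retraction $x\mapsto\theta_x$ that is used in \cite{CJK20} for involutive solutions.

\begin{pro}\label{pro:reconstruct}
Let $(S,s)$ be a bijective solution for which both maps \eqref{eq:nondeg} are bijective. Then $(S,s)\cong(X,\id)\times(\Gamma,s_\Gamma)$ for a non-empty set $X$ and an exact factorization $\Gamma=GA$. The cardinality of $X$ and the isomorphism class of $(\Gamma,G,A)$ are determined by $(S,s)$.
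\begin{proof}
By assumption, each $\theta_x$ is a permutation of $S$, and for all $x,y\in S$ there is $w\in S$ with $w\cdot y=x$. For such $w$, equality \eqref{eq:p3} gives $\theta_y\theta_x^{-1}=\theta_{\theta_w(y)}$. Hence $A=\{\theta_x:x\in S\}$ is a subgroup of $\Sym(S)$.

For $v\in S$ define $\eta_v(x)=x\cdot\theta_x^{-1}(v)$. Since $s(x,\theta_x^{-1}(v))=(\eta_v(x),v)$, each $\eta_v$ is a permutation of $S$. Given $x,v,w\in S$, choose $y,z$ with $\theta_x(y)=v$ and $\theta_{x\cdot y}(z)=w$. Then $\theta_x(y\cdot z)=v\cdot w$ by \eqref{eq:p2}, and so
\[\eta_w\eta_v(x)=x\cdot y\cdot z=\eta_{v\cdot w}(x).\]
In particular, $w\cdot y=x$ implies $\eta_y^{-1}\eta_x=\eta_w$. So the maps $\eta_v$ also form a group. Let $G$ be its opposite group, which acts on $S$ from the right. This action commutes with the left action of $A$. Indeed, if $z=\theta_y^{-1}(v)$, then $\theta_{x\cdot y}(z)=\theta_{\theta_x(y)}^{-1}(v)$ by \eqref{eq:p3}, and \eqref{eq:p2} gives
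\[\theta_x\eta_v(y)=\theta_x(y\cdot z)=\theta_x(y)\cdot\theta_{x\cdot y}(z)=\eta_v\theta_x(y).\]

Define surjections $\alpha\colon S\to A$ and $\gamma\colon S\to G$ by $\alpha(x)=\theta_x^{-1}$ and $\gamma(x)=\eta_x$. Then
\begin{equation}\label{eq:form}
s(x,\alpha(x)v)=(x\gamma(v),v)
\end{equation}
for all $x,v\in S$. If $s(x,y)=(u,v)$, then $\gamma(u)=\gamma(x)\gamma(y)$ by the above, and $\alpha(y)=\alpha(u)\alpha(v)$ by \eqref{eq:p3}. Substituting \eqref{eq:form}, we get
\[\gamma(x)^{-1}\gamma(x\gamma(v))=\gamma(\alpha(x)v)\qquad\text{and}\qquad\alpha(x\gamma(v))=\alpha(\alpha(x)v)\,\alpha(v)^{-1}.\]
In both equalities, the left side depends on $v$ only through $g=\gamma(v)$, and the right side depends on $x$ only through $a=\alpha(x)$. So the two common values depend only on $(a,g)$. Denote them by $a\triangleright g\in G$ and $a\triangleleft g\in A$. For all $x\in S$, $a\in A$ and $g\in G$ we then have
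\begin{equation}\label{eq:actions}
\begin{aligned}
\gamma(ax)&=a\triangleright\gamma(x),&\qquad\alpha(ax)&=(a\triangleleft\gamma(x))\,\alpha(x),\\
\gamma(xg)&=\gamma(x)(\alpha(x)\triangleright g),&\alpha(xg)&=\alpha(x)\triangleleft g.
\end{aligned}
\end{equation}
Apply these formulas to $(ab)x=a(bx)$, to $x(gh)=(xg)h$ and to $1x=x=x1$. As $\alpha$ and $\gamma$ are surjective, we find that $\triangleright$ is a left action, that $\triangleleft$ is a right action, that $a\triangleright1=1$ and $1\triangleleft g=1$, and that
\[(ab)\triangleleft g=(a\triangleleft(b\triangleright g))(b\triangleleft g),\qquad a\triangleright(gh)=(a\triangleright g)((a\triangleleft g)\triangleright h).\]
These are the axioms of a matched pair of groups. Hence there is a group $\Gamma$ with an exact factorization $\Gamma=GA$ in which $ag=(a\triangleright g)(a\triangleleft g)$; see \cite[Section IX.1]{Ka95}.

Define $\pi\colon S\to\Gamma$ by $\pi(x)=\gamma(x)\alpha(x)$. By \eqref{eq:actions}, we have $\pi(axg)=a\pi(x)g$. Put $X=\pi^{-1}(1)$. Each element of $\Gamma$ is also uniquely a product $ag$ with $a\in A$ and $g\in G$. So we may define
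\[f\colon X\times\Gamma\to S,\qquad f(\xi,ag)=a\xi g.\]
If $\pi(x)=ag$, then $(a^{-1}xg^{-1},ag)$ is the unique preimage of $x$. Thus $f$ is bijective, and in particular $X$ is non-empty. Furthermore, for $w\in\Gamma$,
\[f(\xi,awg)=af(\xi,w)g,\qquad\gamma(f(\xi,w))=w_G,\qquad\alpha(f(\xi,w))=w_A.\]
Comparing \eqref{eq:form} with Example~\ref{exa:fact} shows that $f$ is an isomorphism from $(X,\id)\times(\Gamma,s_\Gamma)$ to $(S,s)$.

The construction of $X$ and $(\Gamma,G,A)$ involves no choices, so it is invariant under isomorphisms of solutions. Suppose that we apply it to a given product $(X,\id)\times(\Gamma,s_\Gamma)$. Then $\theta_{(\xi,x)}$ multiplies the second coordinate on the left by $x_A^{-1}$, and $\eta_{(\xi,x)}$ multiplies it on the right by $x_G$. So the construction returns the given groups $A$ and $G$, with $a\triangleright g=(ag)_G$ and $a\triangleleft g=(ag)_A$, and the set $X\times\{1\}$. This proves uniqueness.
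\end{proof}
\end{pro}

Theorem~\ref{thm:nondeg}, Proposition~\ref{pro:reconstruct} and Lemma~\ref{lem:order} together give the first part of the main theorem.

\begin{thm}\label{thm:main}
Let $n\geq1$. The solutions of order $n$ are, up to isomorphism, exactly the products
\[(X,\id)\times(\Gamma,s_\Gamma),\]
where $X$ is a non-empty set and $\Gamma=GA$ is an exact factorization of a group of exponent $n$. Two such products are isomorphic if and only if the sets $X$ have the same cardinality and the triples $(\Gamma,G,A)$ are isomorphic.\qed
\end{thm}

A bijective solution on a finite set has finite order, so Theorem~\ref{thm:main} includes the description by matched pairs in \cite{COVV24}. If $s^2=\id$, then $\Gamma=G\times A$ is an elementary abelian $2$-group, and we obtain the classification in \cite{CJK20}. One of the structural results of these two papers now extends to all solutions of finite order. Recall that a \emph{left group} is the direct product of a group and a semigroup satisfying $x\cdot y=x$.

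\begin{cor}
Let $(S,s)$ be a solution with $s^n=\id$. Then $(S,\cdot)$ is a left group, and $\{\theta_x:x\in S\}$ is a group of exponent dividing $n$ that acts freely on $S$.
\begin{proof}
We may assume that $S=X\times\Gamma$ is as in Theorem~\ref{thm:main}. The maps $\theta_x$ are the left multiplications by elements of $A$, which gives the second assertion. A left coset of $G$ and a left coset of $A$ meet in exactly one element. So $(\xi,x)\mapsto((\xi,xG),x_G)$ is a bijection from $S$ to $(X\times\Gamma/G)\times G$. The first assertion follows because $(x\cdot y)G=xG$ and $(x\cdot y)_G=x_Gy_G$.
\end{proof}
\end{cor}

\section{The Burnside problem for solutions of the Pentagon Equation}

In this section we determine for which $n$ the finitely generated solutions with $s^n=\id$ are finite. Given an exact factorization $\Gamma=GA$, a subgroup $K\subseteq\Gamma$ is called \emph{factorized} if $x_G,x_A\in K$ for all $x\in K$. The next lemma explains why our problem differs from the one for groups: a subsolution is also closed under taking components.

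\begin{lem}\label{lem:sub}
Let $\Gamma=GA$ be an exact factorization of a group of finite exponent. The subsolutions of $(\Gamma,s_\Gamma)$ are exactly the factorized subgroups of $\Gamma$.
\begin{proof}
A factorized subgroup is clearly a subsolution. Conversely, let $Y$ be a subsolution, and put $G_0=\{x_G:x\in Y\}$ and $A_0=\{x_A:x\in Y\}$. The map $s_\Gamma$ has finite order, so it permutes $Y\times Y$. By \eqref{eq:comp}, the sets $G_0$ and $A_0$ are closed under products. As $\Gamma$ has finite exponent, they are subgroups.

We have $A_0Y\subseteq Y$, since $x_A^{-1}y\in Y$ for $x,y\in Y$. Then $YG_0\subseteq Y$, since $s_\Gamma(x,x_Av)=(xv_G,v)$. Choosing $x\in Y$ with $x_G=1$, we see that $1=x_A^{-1}x\in Y$. Therefore
\[A_0G_0\subseteq Y\subseteq G_0A_0.\]
Taking inverses gives $G_0A_0\subseteq A_0G_0$. Hence $Y=G_0A_0=A_0G_0$ is a factorized subgroup.
\end{proof}
\end{lem}

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$, and $K'$ denotes the derived subgroup of a group $K$. We need the following classical facts about groups of exponent $3$, due to Burnside and to Levi and van der Waerden \cite[Section 18.2]{Ha59}. Such a group is nilpotent of class at most $3$ and satisfies $[x,y,z]=[y,z,x]$. If it is generated by $d$ elements, then it is finite, of order bounded in terms of $d$.

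\begin{pro}\label{pro:three}
Let $\Gamma=GA$ be an exact factorization of a group of exponent at most $3$. Any $d$ elements of $\Gamma$ lie in a finite factorized subgroup, whose order is bounded in terms of $d$.
\begin{proof}
Let $G_0\subseteq G$ and $A_0\subseteq A$ be the subgroups generated by the components of the given elements, and put $K_0=\gen{G_0,A_0}$. If the exponent is at most $2$, then $\Gamma$ is abelian and $K_0=G_0A_0$ is as required. So assume that the exponent is $3$, and let $Z=[\Gamma',\Gamma]$, which is central in $\Gamma$. We enlarge $K_0$ twice.

First, put
\[G_1=\gen{G_0,\,c_G:c\in K_0'},\qquad A_1=\gen{A_0,\,c_A:c\in K_0'},\qquad K_1=\gen{G_1,A_1}.\]
Modulo $Z$, commutators are central and multiplicative in each variable. For $c\in K_0'$ and $x\in\Gamma$, we therefore have $[c_G,x]\equiv[c_A,x]^{-1}$ modulo $Z$. So the commutator of any two of the listed generators lies in $G_1'Z$, in $A_1'Z$ or in $K_0'$. Hence $K_1'\subseteq G_1'K_0'A_1'Z$. Since $K_0'\subseteq G_1A_1$, we obtain
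\[K_1=G_1K_1'A_1\subseteq G_1K_0'A_1Z=G_1A_1Z.\]
Thus $K_1=G_1A_1Z_1$, where $Z_1=K_1\cap Z$.

Second, put
\[D=\{z_G:z\in Z_1\},\qquad G_2=\gen{G_1,D},\qquad A_2=\gen{A_1,\,z_A:z\in Z_1},\qquad K_2=\gen{G_2,A_2}.\]
Let $Z_2=Z\cap G_2A_2$, so that $Z_1\subseteq Z_2$. As $Z_2$ is central,
\begin{equation}\label{eq:absorb}
G_2A_2Z_2=G_2Z_2A_2=G_2A_2.
\end{equation}
In particular, $Z_2$ is closed under products, and so it is a subgroup. The equality $z_G=zz_A^{-1}$ shows that $D\subseteq G_2\cap A_2Z_2$, and that $K_2$ is generated by $G_1\cup A_1\cup D$.

We claim that $[K_2',K_2]\subseteq Z_2$. Since the class is at most $3$, it is enough to consider commutators $[x,y,e]$ with entries in $G_1\cup A_1\cup D$. If all three entries lie in $K_1$, then the commutator lies in $Z_1$. Otherwise we may assume, by cyclic symmetry, that $e\in D$. If $x$ or $y$ also lies in $D$, then all entries lie in $G_2$ or all lie in $A_2Z_2$. So the commutator lies in $Z\cap G_2$ or in $Z\cap A_2$. In the remaining case $[x,y]\in K_1$, and we can write $[x,y]=gaz$ with $g\in G_1$, $a\in A_1$ and $z\in Z_1$. The element
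\[w=[x,y,e]^{-1}=e^{-1}e^{ga}\]
is central. Conjugating it by $a^{-1}$ gives $w=(e^{-1})^{a^{-1}}e^g$. Two elements whose product is central commute, so
\[w=e^g\,(e^{-1})^{a^{-1}}\in G_2A_2Z_2.\]
By \eqref{eq:absorb}, we get $w\in Z_2$. This proves the claim.

Thus $K_2/Z_2$ has class at most $2$. The commutator of two elements of $G_1\cup A_1\cup D$ lies in $G_2'$, in $A_2'$ or in $K_1'$. Therefore $K_2'\subseteq G_2'K_1'A_2'Z_2$, and
\[K_2=G_2K_2'A_2\subseteq G_2K_1A_2Z_2=G_2A_2Z_2=G_2A_2.\]
So $K_2$ is factorized. Finally, $K_0$ has at most $2d$ generators, and $K_{i+1}$ has at most $3|K_i|$ generators for $i=0,1$. Hence $|K_2|$ is bounded in terms of $d$.
\end{proof}
\end{pro}

For every larger exponent the conclusion fails, even in a metabelian group and for a single element. Note that a metabelian group of finite exponent is locally finite.

\begin{exa}\label{exa:infinite}
Let $p$ be a prime and $\delta=0$, or let $p=3$ and $\delta=1$. Put $\Lambda=\mathbb F_p[t,t^{-1}]$ and consider the commutative ring
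\[V=\Lambda[e,f]/(e^2-\delta,\,f^2-\delta).\]
It is a free $\Lambda$-module with basis $1,e,f,ef$. Define units $\sigma,\rho\in V$ by
\[(\sigma,\rho)=(1+e,1+f)\ \text{ if }\delta=0,\qquad(\sigma,\rho)=(e,f)\ \text{ if }\delta=1.\]
They generate a group $E=\gen{\sigma}\times\gen{\rho}$, of exponent $p$ in the first case and $2$ in the second. Let $\Gamma=V\rtimes E$, where $E$ acts on the additive group of $V$ by multiplication.

If $\delta=1$, then the exponent of $\Gamma$ divides $6$. If $\delta=0$, then it divides $p^2$, and
\[(v,\varepsilon)^p=\bigl((1+\varepsilon+\dots+\varepsilon^{p-1})v,1\bigr)=\bigl((\varepsilon-1)^{p-1}v,1\bigr).\]
In this case $\varepsilon-1$ lies in the ideal $(e,f)$, whose cube is zero. So the exponent is $p$ when $p\geq5$.

Put $w=t+ef$, so that $fw=tf+\delta e$, and let
\[U=\Lambda+\Lambda e\qquad\text{and}\qquad W=\Lambda w+\Lambda fw.\]
Then $\sigma U=U$ and $\rho W=W$. Since $t$ is invertible, $V=U\oplus W$. Hence the subgroups $G=U\rtimes\gen{\sigma}$ and $A=W\rtimes\gen{\rho}$ intersect trivially, and $GA=\gen{\sigma}V\gen{\rho}=\Gamma$. For $v\in V$, the component $v_G$ is $P(v)$, where $P$ is the $\Lambda$-linear projection onto $U$ along $W$. We have
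\[P(ef)=-t\qquad\text{and}\qquad P(f)=-\delta t^{-1}e.\]

Let $g=(0,\sigma)\in G$ and $a=(w,\rho)\in A$. Let $K$ be the subsolution of $(\Gamma,s_\Gamma)$ generated by the single element $ga$. By Lemma~\ref{lem:sub}, it is a factorized subgroup, so it contains $g$ and $a$. Thus $M=K\cap V$ is an additive group that is stable under $P$ and under multiplication by $\sigma$ and $\rho$. It is then also stable under multiplication by $e$ and $f$. Moreover, $M$ contains $gag^{-1}a^{-1}=(\sigma-1)w$.

If $\delta=0$, this element is $te$, and so $P(tef)=-t^2\in M$. If $\delta=1$, it is $te+f-w$, and so $eP(te+f-w)=t-t^{-1}\in M$. In both cases $M\cap\Lambda\neq0$. For $\lambda\in M\cap\Lambda$ we have $t\lambda=-P(ef\lambda)\in M$. Therefore $K$ is infinite.

Finally, for $m\geq1$, replace $\Lambda$ by $\Lambda/(t^m-1)$ in the construction. This gives a finite group $\Gamma_m$ with an exact factorization. The quotient map $\Gamma\to\Gamma_m$ respects the factorizations, so it is a morphism of solutions. Hence the image of $K$ is a finite one-generated solution. Any given finite subset of $K$ maps injectively to $\Gamma_m$ once $m$ is large. So these images have unbounded cardinality.
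\end{exa}

We can now prove the second part of the main theorem.

\begin{thm}\label{thm:burnside}
For an integer $n\geq1$ the following conditions are equivalent.
\begin{enumerate}
\item Every finitely generated solution with $s^n=\id$ is finite.
\item For each $d$ there are, up to isomorphism, only finitely many finite $d$-generated solutions with $s^n=\id$.
\item $n\leq3$.
\end{enumerate}
If $n\geq4$, then both {\rm(1)} and {\rm(2)} already fail for one-generated solutions.
\begin{proof}
Let $n\leq3$, and let $(S,s)$ be a $d$-generated solution with $s^n=\id$. By Theorem~\ref{thm:main}, we may assume that $S=X\times\Gamma$, where $\Gamma$ has exponent at most $3$. By Proposition~\ref{pro:three}, the generators lie in a set $X_0\times K$, where $|X_0|\leq d$ and $K$ is a factorized subgroup of order bounded in terms of $d$. This set is a subsolution, so it equals $S$. Hence (1) and (2) hold.

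If $n\geq4$, then $n$ is divisible by $4$, by $6$, by $9$ or by a prime $p\geq5$. Apply Example~\ref{exa:infinite} with $(p,\delta)$ equal to $(2,0)$, $(3,1)$, $(3,0)$ or $(p,0)$, respectively. By Lemma~\ref{lem:order}, all the solutions constructed there satisfy $s^n=\id$. They show that (1) and (2) fail for one generator.
\end{proof}
\end{thm}

\end{document}
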